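\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[vmargin=3.2cm,hmargin=3.2cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\title{Convex equipartitions and prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
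We disprove the generalised Nandakumar--Ramana Rao conjecture. If $m$ is not a prime power and $d$ is large, then for every convex body in $\RR^d$ there are $d-1$ continuous functions that no partition into $m$ convex pieces of equal measure can equalise. For $m=6$ it is enough that $d\geqslant 85$. The proof combines the poset of $n$-orderings with a sharp bound on the rank of the walls of a convex partition.
\end{abstract}

\maketitle

\section{Introduction}

Nandakumar and Ramana Rao asked whether every convex polygon can be cut into $m$ convex pieces of equal area and equal perimeter \cite{NR}. B\'ar\'any, Blagojevi\'c and Sz\H{u}cs settled the case $m=3$ \cite{BBS}. For $m$ a prime power, Karasev, Hubard and Aronov \cite{KHA} and Blagojevi\'c and Ziegler \cite{BZ} proved much more. Given a convex body in $\RR^d$, an absolutely continuous measure on it, and \emph{any} $d-1$ continuous functions of a convex body, there is a partition into $m$ convex pieces that equalises the measure and all of the functions.

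The \emph{generalised Nandakumar--Ramana Rao conjecture} asserts that this remains true for every $m$; see \cite{BS}. There is substantial evidence for it. It holds when the functions are themselves measures \cite{Soberon,KHA}. Akopyan, Avvakumov and Karasev proved it in the plane, and in every dimension when all but one of the functions are measures \cite{AAK}. To our knowledge it has not been decided for any pair $(d,m)$ with $d\geqslant 3$ and $m$ not a prime power.

Here we show that the conjecture is false, and that in high dimensions the prime powers are the only values of $m$ for which it holds.

The statement needs two definitions. A \emph{convex body} is a compact convex set with non-empty interior, and convex bodies are topologised by the Hausdorff metric. Fix an integer $m\geqslant 2$, a convex body $K\subset\RR^d$, and an absolutely continuous probability measure $\mu$ on $K$.

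\begin{definition*}
Let $\calK$ be the space of convex bodies $P\subset K$ with $\mu(P)=1/m$. An \emph{equipartition} is a tuple $(P_1,\ldots,P_m)$ of elements of $\calK$ that have disjoint interiors and union $K$. The $P_i$ are its \emph{pieces}.
\end{definition*}

\begin{definition*}
An equipartition is \emph{fair} for a map $F\colon\calK\to\RR^e$ if
\[F(P_1)=\cdots=F(P_m).\]
\end{definition*}

\begin{theorem*}
Suppose that $m$ is not a prime power and that
\[d\geqslant (m-2)^3+4m-3.\]
Then, for every $K$ and $\mu$, there are continuous real functions $\varphi_1,\ldots,\varphi_{d-1}$ on the space of convex bodies in $\RR^d$ such that no equipartition is fair for $(\varphi_1,\ldots,\varphi_{d-1})$.
\end{theorem*}

The first case is $m=6$ and $d=85$. The functions can be chosen to be polynomials in the moments $\int_P x^\alpha\,dx$. For a suitable $K$ they can instead be chosen invariant under isometries, as the perimeter is. We also show that, for fixed $m$ and large $d$, about $\bigl(1-\frac{1}{2m-2}\bigr)d$ functions are enough. The theorem does not decide the conjecture in dimensions from $3$ up to the stated bound, and it says nothing about particular functions such as the intrinsic volumes.

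One step of the proof uses a construction described in Ayala and Hepworth's paper \cite{AH}. They compare the points of a configuration in $\RR^n$ one coordinate at a time, and record in a tree the level at which each pair separates. These trees, the \emph{$n$-orderings}, index the Fox--Neuwirth cells \cite{FN} and form a finite poset that carries the equivariant homotopy type of the configuration space.

We apply this to the barycentres of the pieces. Write the barycentre of $P$ as
\[(\beta'(P),\beta''(P))\in\RR^{d-2}\times\RR^2.\]
If an equipartition is fair for $\beta'$, then the tree of its barycentres consists of a stem of length $d-2$ with a $2$-ordering on top. The poset of $2$-orderings has dimension only $m-1$. When $m$ is not a prime power, this lets us assign to the pieces real numbers that are not all equal. The difficulty is that the number assigned to a piece depends on the whole partition, whereas a counterexample requires it to depend on the piece alone.

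We call a continuous map $F\colon\calK\to\RR^e$ \emph{rigid} if any two equipartitions that are fair for $F$, and have one piece in common, have all their pieces in common. For rigid maps the difficulty disappears, and in high dimensions there are many such maps.

\begin{TheoremA}
Suppose that $m$ is not a prime power and that $d\geqslant 3$. If $F\colon\calK\to\RR^{d-2}$ is rigid and sufficiently close to $\beta'$ in the uniform norm, then there is a continuous $\varphi\colon\calK\to\RR$ such that no equipartition is fair for $(F,\varphi)$.
\end{TheoremA}

\begin{TheoremB}
Suppose that $m\geqslant 3$, that $1\leqslant e\leqslant d$, and that
\[(2m-2)(d-e)<d-(m-2)^3.\]
Then the rigid maps are dense in the space of continuous maps $\calK\to\RR^e$.
\end{TheoremB}

The main theorem follows by taking $e=d-2$.

The equivariant map behind Theorem~A is not new. Blagojevi\'c and Ziegler obtained it from the Fox--Neuwirth cells \cite{BZ}, and the short proof we include uses \"Ozaydin's transfer argument \cite{Ozaydin}. Its existence shows that the proof for prime powers does not extend, and Blagojevi\'c and Sadovek reached the same conclusion for iterated partitions \cite{BS}. Such a map is not a counterexample, however: it exists in the plane, where the conjecture is true. A similar gap in the topological Tverberg problem was closed using the Whitney trick of Mabillard and Wagner \cite{MW,BFZ}. We use a simpler device, choosing all the functions but one generically and using the last on the coincidences that remain. This is modelled on the lifting of a generic map without triple points to an embedding, for which see \cite{Melikhov}.

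Theorem~B is a dimension count, and it has to cover \emph{all} convex partitions. These need not be power diagrams, or even face-to-face; see \cite{LZ} for the spaces that they form. A partition can have $\binom m2$ separating hyperplanes. We prove that their equations nevertheless span a space of dimension at most $m-1$, and we prove a relative version of this bound. For partitions into cones our argument adapts the matching proof of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}. We pass to convex bodies by a sweep, in the manner of \cite{Wegner}.

Section~\ref{Ord:Section} recalls the poset of $n$-orderings, and section~\ref{Last:Section} uses it to prove Theorem~A. The rank bound occupies section~\ref{Walls:Section} and is applied in section~\ref{Rigid:Section} to prove Theorem~B. Section~\ref{Final:Section} deduces the main theorem and its two refinements.

\section{The poset of $n$-orderings}\label{Ord:Section}

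Let $A=\{1,\ldots,m\}$, and let $\conf_A(\RR^n)$ be the space of $m$-tuples of distinct points in $\RR^n$. The next two definitions are taken from \cite{AH}.

\begin{definition}
An \emph{$n$-ordering} $S$ on $A$ is a planar rooted tree whose leaves all lie at distance $n$ from the root and are labelled bijectively by $A$. The order of the leaves gives a linear order $<_S$ on $A$. For $a\neq b$, the \emph{branching level} $b_S(a,b)$ is the distance from the root to the vertex where the paths to $a$ and $b$ separate.

We write $S\leqslant T$ if $b_T(a,b)\leqslant b_S(a,b)$ for all $a\neq b$, and the orders $<_S$ and $<_T$ agree on every pair for which equality holds. This defines a poset $n\Ord(A)$, whose order complex we denote by $B(n\Ord(A))$.
\end{definition}

\begin{definition}
Let $C(S)\subset\conf_A(\RR^n)$ be the following closed set. A configuration $x$ lies in $C(S)$ if, whenever $a<_Sb$, the points $x_a$ and $x_b$ agree in their first $b_S(a,b)$ coordinates, and the next coordinate of $x_a$ is at most that of $x_b$.
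\end{definition}

Each configuration $x$ has an $n$-ordering $S_x$. Its order is the lexicographic one, and its branching levels count the leading coordinates shared by two points. We need two facts from \cite[section~3]{AH}: that $x\in C(S)$ if and only if $S_x\leqslant S$, and that if $S<T$ then $T$ has more edges than $S$.

\begin{example}
The $2$-ordering of a configuration in the plane lists the occupied vertical lines from left to right, and the points on each line from bottom to top. If there are $j$ such lines then the tree has $m+j$ edges.
\end{example}

\begin{lemma}\label{Model:Lemma}
The complex $B(n\Ord(A))$ has dimension at most $(n-1)(m-1)$, and the symmetric group $\Sigma_m$ permutes its simplices freely. There is a $\Sigma_m$-equivariant map $\conf_A(\RR^n)\to B(n\Ord(A))$.
\end{lemma}

\begin{proof}
An $n$-ordering has at least $m+n-1$ and at most $nm$ edges, which gives the bound on the dimension. A permutation that preserves a chain fixes each of its elements, so it preserves a linear order on $A$ and is trivial.

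Theorem~A of \cite{AH} supplies a homotopy equivalence, but we need only an equivariant map, and one can be written down. Using Euclidean distance in $(\RR^n)^A$, put
\[f_S(x)=\max\Bigl\{0,\ \min_{T\not\geqslant S}\dist(x,C(T))-\dist(x,C(S))\Bigr\}.\]
If $S$ and $T$ are incomparable, then $f_S(x)$ and $f_T(x)$ are not both positive, since each of $C(S)$ and $C(T)$ would be closer to $x$ than the other. So the $S$ with $f_S(x)>0$ form a chain. This chain contains $S_x$. After normalisation, the numbers $f_S(x)$ are therefore the barycentric coordinates of a point of $B(n\Ord(A))$, which depends continuously and equivariantly on $x$.
\end{proof}

Let $W\subset\RR^m$ be the hyperplane of vectors with coordinate sum zero, on which $\Sigma_m$ acts by permuting coordinates. The next lemma is the planar case of a theorem in \cite{BZ}.

\begin{lemma}\label{Equivariant:Lemma}
If $m$ is not a prime power, then there is an equivariant map $B(2\Ord(A))\to W\setminus\{0\}$.
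\end{lemma}

\begin{proof}
Write $X=B(2\Ord(A))$. We want a nowhere zero section of the vector bundle $X\times_{\Sigma_m}W\to X/\Sigma_m$. The bundle has rank $m-1\geqslant 5$, and its base has dimension at most $m-1$ by Lemma~\ref{Model:Lemma}. So the only obstruction is the Euler class $\xi$, in cohomology with twisted integer coefficients.

For $0<k<m$ the subgroup $\Sigma_k\times\Sigma_{m-k}$ fixes a non-zero vector of $W$. Hence $\xi$ pulls back to zero on the covering space $X/(\Sigma_k\times\Sigma_{m-k})$, and the transfer gives $\binom mk\xi=0$. Given a prime $p$, let $k$ be the largest power of $p$ dividing $m$. Then $k<m$, and $\binom mk$ is prime to $p$ by Lucas's theorem. The numbers $\binom mk$ thus have no common factor, and $\xi=0$.
\end{proof}

\section{The last function}\label{Last:Section}

In this section we prove Theorem~A. Write $\calP\subset\calK^m$ for the space of equipartitions, on which $\Sigma_m$ acts by reordering the pieces.

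\begin{lemma}\label{Compact:Lemma}
The spaces $\calK$ and $\calP$ are compact. The topology of $\calK$ is also defined by the metric $\delta(P,Q)=\vol(P\mathbin{\triangle}Q)$.
\end{lemma}

\begin{proof}
By Blaschke's selection theorem, the non-empty compact convex subsets of $K$ form a compact space. If $P_k\to P$ in this space, then the indicator functions converge outside the null set $\partial P$. So $\mu(P_k)\to\mu(P)$ and $\vol(P_k\mathbin{\triangle}P)\to0$. A convex set of positive measure has interior points, and it follows that $\calK$ is compact. The identity map to $(\calK,\delta)$ is a continuous bijection, hence a homeomorphism.

A tuple lies in $\calP$ exactly when its indicator functions sum almost everywhere to that of $K$. This is a closed condition.
\end{proof}

For a continuous map $F\colon\calK\to\RR^e$, let $Z_F\subset\calP$ be the set of equipartitions that are fair for $F$. It is compact and $\Sigma_m$-invariant.

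\begin{lemma}\label{Lift:Lemma}
Let $F$ be rigid, and let $\psi\colon Z_F\to(\RR^r)^m$ be continuous and equivariant. Then there is a continuous $G\colon\calK\to\RR^r$ such that
\[\psi(P_1,\ldots,P_m)=(G(P_1),\ldots,G(P_m))\]
for every element of $Z_F$.
\end{lemma}

\begin{proof}
Let $\pi\colon Z_F\to\calK$ select the first piece. By rigidity, two points in one fibre of $\pi$ differ by a permutation that fixes $1$. So the first component of $\psi$ is constant on the fibres of $\pi$. Since $Z_F$ is compact, this component descends to a continuous map on the closed set $\pi(Z_F)$, and Tietze's theorem extends it to a map $G$ on $\calK$. The formula now holds in the first component, and equivariance gives it in the others.
\end{proof}

\begin{proof}[Proof of Theorem~A]
The barycentre is continuous on $\calK$ and lies in the interior of the body. By Lemma~\ref{Compact:Lemma} there is therefore an $\eta>0$ such that, in every equipartition, the barycentres of any two pieces are at least $\eta$ apart.

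Let $F$ be rigid with $|F-\beta'|<\eta/2$ everywhere. For an equipartition in $Z_F$ we have $|\beta'(P_i)-\beta'(P_j)|<\eta$, so the points $\beta''(P_1),\ldots,\beta''(P_m)$ are distinct. Together with Lemmas~\ref{Model:Lemma} and~\ref{Equivariant:Lemma}, this gives equivariant maps
\[Z_F\longrightarrow\conf_A(\RR^2)\longrightarrow B(2\Ord(A))\longrightarrow W\setminus\{0\}\subset\RR^m.\]
Applying Lemma~\ref{Lift:Lemma} to the composite, we obtain a continuous $\varphi\colon\calK\to\RR$ such that $(\varphi(P_1),\ldots,\varphi(P_m))\in W\setminus\{0\}$ on $Z_F$. The coordinates of a non-zero vector of $W$ are not all equal. So no equipartition is fair for both $F$ and $\varphi$.
\end{proof}

\section{The walls of a convex partition}\label{Walls:Section}

This section contains the geometric part of the proof, and the measure plays no role in it. We allow $K$ to be either a convex body or the whole of $\RR^d$. A \emph{convex partition} of $K$ is a finite family of closed convex sets whose interiors are non-empty and disjoint and whose union is $K$.

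\subsection{Walls and their rank}

Call an affine function on $\RR^d$ \emph{normalised} if its gradient has length one.

\begin{definition}
A \emph{wall} of a piece $P$ is a normalised affine function $\ell$, non-negative on $P$, such that $P\cap\{\ell=0\}$ has dimension $d-1$ and meets $\inte K$. We call $P\cap\{\ell=0\}$ the \emph{facet} belonging to $\ell$.
\end{definition}

The walls of $P$ depend only on $P$ and $K$, and not on the other pieces.

\begin{lemma}\label{Walls:Lemma}
Let $(P_1,\ldots,P_m)$ be a convex partition of $K$.
\begin{enumerate}
\item $P_i$ is the set of points of $K$ at which all its walls are non-negative.
\item If $\ell$ is a wall of $P_i$, then $-\ell$ is a wall of some other piece $P_j$ for which $P_i\cap P_j$ spans the hyperplane $\{\ell=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j\neq i$, choose a normalised $\ell_j$ that is non-negative on $P_i$ and non-positive on $P_j$. The convex set $K\cap\bigcap_j\{\ell_j\geqslant0\}$ contains $P_i$, and its interior misses the other pieces, so it equals $P_i$. Discard redundant inequalities one at a time. For each remaining $\ell_j$ there is a point of $\inte K$ where $\ell_j$ is negative and the other remaining functions are positive. The segment from this point to an interior point of $P_i$ crosses $\{\ell_j=0\}$ within $\inte K$, at a point where the others are still positive. So $\ell_j$ is a wall, which proves (1).

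For (2), the points of the facet that lie in $\inte K$ are limits of points of $K\setminus P_i$, so they are covered by the other pieces. One of these, say $P_j$, meets the facet in a set of dimension $d-1$. A hyperplane separating $P_i$ from $P_j$ contains this set and so equals $\{\ell=0\}$.
\end{proof}

For a set $S$ of indices, let $V_S$ be the vector space of affine functions spanned by the walls of the pieces $P_i$ with $i\in S$. Write $V$ for the span of all the walls.

\begin{theorem}\label{Rank:Theorem}
Let $(P_1,\ldots,P_m)$ be a convex partition of a convex body, and let $S$ be a proper subset of $\{1,\ldots,m\}$. Then
\[\dim V/V_S\leqslant m-|S|-1.\]
In particular $\dim V\leqslant m-1$.
\end{theorem}

\begin{example}
Cut $m-1$ disjoint caps from a ball, using hyperplanes with linearly independent equations. Equality holds whenever $S$ consists of caps, so the bound is sharp for $d\geqslant m-2$.
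\end{example}

\begin{example}
In a power diagram, $P_i$ is the region where the $i$-th of $m$ affine functions is largest. The walls are then multiples of differences of these functions, and the bound $\dim V\leqslant m-1$ is clear. Many partitions do not arise in this way. One is the pinwheel with four pieces, obtained by drawing a triangle inside a disc and prolonging each side in one direction, in cyclic order.
\end{example}

\subsection{Fans}

By a \emph{fan} we mean a convex partition $(C_i)_{i\in I}$ of $\RR^d$ whose pieces are cones with apex at the origin. It need not be face-to-face. Its walls are linear functions.

We use Rado's theorem \cite{Rado} in the following form. Given finitely many finite sets of vectors, suppose that the union of any $k$ of them spans a space of dimension at least $k$. Then one can pick a vector from each set so that the chosen vectors are linearly independent.

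\begin{lemma}\label{Fan:Lemma}
For a fan $(C_i)_{i\in I}$ and a proper subset $S\subset I$, we have $\dim V/V_S\leqslant|I|-|S|-1$.
\end{lemma}

\begin{proof}
Put $T=I\setminus S$. Choose $R\subset T$ maximal subject to the condition that either $R=\emptyset$ or $\dim V_{S\cup R}/V_S\leqslant|R|-1$. It suffices to show that $R=T$, so suppose not.

For every non-empty $R'\subset T\setminus R$, maximality gives
\[\dim V_{S\cup R\cup R'}/V_S\geqslant|R|+|R'|,\]
and hence $\dim V_{S\cup R\cup R'}/V_{S\cup R}\geqslant|R'|$. By Rado's theorem we can choose a wall $\ell_i$ of $C_i$, for each $i\in T\setminus R$, so that the $\ell_i$ are linearly independent modulo $V_{S\cup R}$.

Let $x$ be an interior point of a cone indexed by $T\setminus R$. It lies in no cone indexed by $S\cup R$, and this stays true if we add to $x$ any vector annihilated by $V_{S\cup R}$. By independence, we can choose that vector so that every $\ell_i$ becomes negative. The resulting point lies in no cone at all, which is a contradiction.
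\end{proof}

Now fix a non-zero linear function $h$. Call a cone or a facet of the fan \emph{old} if it contains a point where $h<0$. Let $V^-$ be the span of the walls that belong to old facets.

\begin{lemma}\label{Half:Lemma}
Let $S\subset I$ be any subset, and let $\nu$ be the number of indices $i\notin S$ for which $C_i$ is not old. Then $\dim V/(V^-+V_S)\leqslant\nu$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{Old:Equation}
\text{if $V^-$ annihilates $w$ and $h(w)\leqslant0$, then $w$ lies in every old cone.}
\end{equation}
Let $C$ be old, and let $y$ be an interior point of $C$ with $h(y)<0$. If $w\notin C$, then the segment from $y$ to $w$ leaves $C$ at a point other than $w$, through a facet whose wall is negative at $w$. At the point of exit $h<0$. So that facet is old and its wall vanishes at $w$, a contradiction. This proves the claim.

Suppose that $\nu=0$, and let $w$ be annihilated by $V^-+V_S$. After a change of sign we may assume $h(w)\leqslant0$. Then $w$ lies in every old cone by \eqref{Old:Equation}, and it lies in every cone indexed by $S$. Thus it lies in all the cones. Walls occur in opposite pairs by Lemma~\ref{Walls:Lemma}, so they all vanish at $w$. Hence $V=V^-+V_S$.

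Suppose instead that $\nu\geqslant1$. If $w$ is annihilated by $V^-$ and by $h$, then \eqref{Old:Equation} shows that both $w$ and $-w$ lie in every old cone. So all the walls of old cones belong to $V^-+\RR h$. Let $S'$ be the union of $S$ with the indices of the old cones. Then
\[V_{S'}\subset V^-+V_S+\RR h,\]
while $\dim V/V_{S'}\leqslant\nu-1$ by Lemma~\ref{Fan:Lemma}. The result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{Rank:Theorem}}

Fix $i_0\notin S$ and an interior point $x_0$ of $P_{i_0}$. Choose a polytope in $K$ whose interior $\Omega$ contains $x_0$ and meets every piece and every facet.

Let $g\colon\Omega\to\RR$ be smooth and strictly convex, tend to $\infty$ at the boundary, and have its minimum at $x_0$. For instance, take the sum of the negative logarithms of the affine functions defining the polytope, and add a suitable linear function. On the part of each piece or facet lying in $\Omega$, the function $g$ has a unique minimum point. We call it the \emph{lowest point} of that piece or facet.

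List the distinct lowest points of facets as $x_1,\ldots,x_N$, with $g(x_1)\leqslant\cdots\leqslant g(x_N)$. None of them is $x_0$. Let $U_k$ be spanned by $V_S$ and the walls whose facets have their lowest point among $x_1,\ldots,x_k$. Thus $U_0=V_S$ and $U_N=V$.

Fix $k\geqslant1$, take $x_k$ as the origin, and let $h\neq0$ be the derivative of $g$ there. The tangent cones of the pieces containing $x_k$ form a fan. By Lemma~\ref{Walls:Lemma}, the walls of the tangent cone of $P_i$ are exactly the walls of $P_i$ that vanish at $x_k$. We make three observations about this fan.
\begin{itemize}
\item Its walls include every wall whose facet has lowest point $x_k$.
\item If a facet of the fan is old, then $g$ takes a value below $g(x_k)$ on the corresponding facet of the partition. So its wall lies in $U_{k-1}$.
\item If the tangent cone of $P_i$ is not old, then $h\geqslant0$ on $P_i$. By convexity of $g$, the lowest point of $P_i$ is then $x_k$.
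\end{itemize}
Apply Lemma~\ref{Half:Lemma} to the fan and to those indices in $S$ whose pieces contain $x_k$. It gives
\[\dim U_k/U_{k-1}\leqslant\#\{\,i\notin S : \text{the lowest point of $P_i$ is $x_k$}\,\}.\]
Now sum over $k$. Each $i\notin S$ is counted at most once, and $i_0$ is not counted at all, because the lowest point of $P_{i_0}$ is $x_0$. Hence $\dim V/V_S\leqslant m-|S|-1$. \qed

\section{Rigid maps}\label{Rigid:Section}

We return to a convex body $K$ with a measure $\mu$, and give $\calK$ the metric $\delta$ of Lemma~\ref{Compact:Lemma}. The rank bound will show that pairs of equipartitions with a common piece are too few for a generic map to be constant on any of them.

\subsection{Pairs of equipartitions}

\begin{definition}
For $2\leqslant t\leqslant m-1$, let $\calC_t\subset\calK^{m+t}$ be the set of tuples $(P_1,\ldots,P_m,Q_1,\ldots,Q_t)$ of pairwise distinct bodies for which both
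\[(P_1,\ldots,P_m)\qquad\text{and}\qquad(Q_1,\ldots,Q_t,P_{t+1},\ldots,P_m)\]
are equipartitions.
\end{definition}

\begin{lemma}\label{Dimension:Lemma}
If $d\geqslant m-2$, then $\calC_t$ has Hausdorff dimension at most
\[(m+t-2)d+(m-2)^3.\]
\end{lemma}

\begin{proof}
We count the parameters needed to specify the walls, regarding $\ell$ and $-\ell$ as the same wall. A normalised affine function depends on $d$ parameters. If it is known to be a linear combination of at most $m-1$ given functions, then it depends on at most $m-2$ parameters.

The first partition has at most $\binom m2$ walls, by Lemma~\ref{Walls:Lemma}(2). By Theorem~\ref{Rank:Theorem}, we can select at most $m-1$ of them that form a basis for the span of them all. Specify these first and the others afterwards. Since $d\geqslant m-2$, this takes at most
\[(m-1)d+\binom{m-1}{2}(m-2)\]
parameters.

In the second partition, the walls of $P_{t+1},\ldots,P_m$ are already specified. Every other wall separates two of the $Q_j$, so there are at most $\binom t2$ of them. By Theorem~\ref{Rank:Theorem} with $S=\{t+1,\ldots,m\}$, at most $t-1$ of them suffice, together with the known ones, to span all the walls of the second partition. This span has dimension at most $m-1$, again by Theorem~\ref{Rank:Theorem}, and it has a basis consisting of walls specified so far. So the second partition takes at most
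\[(t-1)d+\binom{t-1}{2}(m-2)\]
further parameters. As $\binom{m-1}{2}+\binom{t-1}{2}\leqslant(m-2)^2$, the total is at most $D=(m+t-2)d+(m-2)^3$.

There are only finitely many ways to select the bases and to assign the walls, with signs, to the pieces. Consequently, the lists of walls that occur are contained in the images of finitely many smooth maps from manifolds of dimension at most $D$.

Finally, the pieces are recovered from their walls by Lemma~\ref{Walls:Lemma}(1), and they depend on them in a Lipschitz way. Indeed, for normalised $\ell$ and $\ell'$, the sets $K\cap\{\ell\geqslant0\}$ and $K\cap\{\ell'\geqslant0\}$ differ only within the slab $|\ell|\leqslant\sup_K|\ell-\ell'|$. Locally Lipschitz maps do not raise Hausdorff dimension, so the lemma follows.
\end{proof}

\subsection{Proof of Theorem~B}

We use the following standard form of general position.

\begin{lemma}\label{Generic:Lemma}
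Let $\calC\subset\calK^v$ be a countable union of compact sets, consisting of tuples with pairwise distinct entries. Suppose that $\calC$ has Hausdorff dimension less than $(v-1)e$. Then the continuous maps $F\colon\calK\to\RR^e$ that are non-constant on the entries of every tuple in $\calC$ form a residual set.
\end{lemma}

\begin{proof}
We can write $\calC$ as a countable union of compact sets $C$, each contained in a product $N_1\times\cdots\times N_v$ of pairwise disjoint closed subsets of $\calK$. For one such $C$ the condition on $F$ is open, and it suffices to prove that it is dense.

Lipschitz maps are dense by the Stone--Weierstrass theorem, so start with a Lipschitz $F$. The image of $C$ under
\[(R_1,\ldots,R_v)\longmapsto\bigl(F(R_i)-F(R_1)\bigr)_{2\leqslant i\leqslant v}\in(\RR^e)^{v-1}\]
has measure zero. Choose an arbitrarily small $(c_2,\ldots,c_v)$ outside this image. Let $\chi_i\colon\calK\to[0,1]$ be continuous, equal to $1$ on $N_i$ and to $0$ on the other $N_j$. Then $F-\sum_{i\geqslant2}\chi_ic_i$ is close to $F$ and is non-constant on every tuple in $C$.
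\end{proof}

Assume now the hypotheses of Theorem~B. They imply that $d\geqslant m-2$. For $2\leqslant t\leqslant m-1$ we have
\begin{align*}
(m+t-1)e-(m+t-2)d&=d-(m+t-1)(d-e)\\
&\geqslant d-(2m-2)(d-e)>(m-2)^3.
\end{align*}
By Lemma~\ref{Dimension:Lemma}, the Hausdorff dimension of $\calC_t$ is therefore less than $(m+t-1)e$. Moreover $\calC_t$ is locally closed in a compact metric space, so it is a countable union of compact sets. Lemma~\ref{Generic:Lemma} and Baire's theorem give a dense set of maps $F$ that are non-constant on every tuple in every $\calC_t$.

Each such $F$ is rigid. For suppose that two equipartitions are fair for $F$ and have exactly $m-t$ pieces in common, where $1\leqslant t\leqslant m-1$. Any $m-1$ pieces determine the last one, so $t\geqslant2$. After reordering, the two equipartitions give a tuple in $\calC_t$. Since they share a piece, $F$ is constant on this tuple, which is a contradiction. \qed

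\section{The counterexamples}\label{Final:Section}

Throughout this section $m$ is not a prime power.

\subsection{Proof of the main theorem}

The assumption $d\geqslant(m-2)^3+4m-3$ is exactly the inequality of Theorem~B for $e=d-2$. So there are rigid maps $F\colon\calK\to\RR^{d-2}$ arbitrarily close to $\beta'$. Theorem~A then provides a continuous map $(F,\varphi)\colon\calK\to\RR^{d-1}$ for which no equipartition is fair.

Since $\calP$ is compact, every sufficiently close map has the same property. The moments $P\mapsto\int_Px^\alpha\,dx$ are continuous on the space of all convex bodies and separate its points. By the Stone--Weierstrass theorem, we may therefore replace the components of $(F,\varphi)$ by polynomials $\varphi_1,\ldots,\varphi_{d-1}$ in the moments. \qed

\subsection{Fewer functions}

Avvakumov, Karasev and Skopenkov proved the following \cite{AKS}. If $m$ is not a prime power, then every finite simplicial complex with a free simplicial action of $\Sigma_m$ has an equivariant map to the complement of the diagonal $\{(y,\ldots,y)\}$ in $(\RR^2)^m$. Using this in place of Lemma~\ref{Equivariant:Lemma} saves a number of functions that grows linearly with $d$.

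\begin{corollary}
Let $q\geqslant0$ be an integer with $(2m-2)q<d-(m-2)^3$. Then, for every $K$ and $\mu$, there are $d-q+2$ continuous functions of a convex body for which no equipartition is fair.
\end{corollary}

\begin{proof}
Theorem~B gives a rigid map $F\colon\calK\to\RR^{d-q}$. The barycentres and Lemma~\ref{Model:Lemma} give equivariant maps
\[Z_F\longrightarrow\conf_A(\RR^d)\longrightarrow B(d\,\Ord(A)).\]
The last space is a finite complex with a free action, so the theorem just quoted maps it equivariantly to $(\RR^2)^m$, avoiding the diagonal. By Lemma~\ref{Lift:Lemma}, the composite comes from a continuous $G\colon\calK\to\RR^2$. No equipartition is fair for $(F,G)$, and as before we may approximate its components by polynomials in the moments.
\end{proof}

\subsection{Invariant functions}

Area and perimeter depend only on the congruence class of a piece. Imposing this condition on the functions does not rescue the conjecture.

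\begin{corollary}
Let $d\geqslant(m-2)^3+4m-3$, and put
\[K=\{f\leqslant1\},\qquad f(x)=\sum_{i=1}^d\,(x_i^4+ix_i^2+x_i).\]
Then, for every $\mu$, the functions in the main theorem can be chosen invariant under all isometries of $\RR^d$.
\end{corollary}

\begin{proof}
The body $K$ is smooth and strictly convex. We first show that an isometry $u$ carrying a non-empty open subset of $\partial K$ into $\partial K$ is the identity. The polynomial $f-1$ is irreducible, because its leading form $\sum x_i^4$ is irreducible for $d\geqslant3$. Hence $(f-1)\circ u$ is a scalar multiple of $f-1$.

On the unit sphere, $\sum x_i^4$ attains its maximum exactly on the coordinate axes. So the scalar is $1$, and the linear part of $u$ is a signed permutation. The cubic terms now show that $u$ is linear, the quadratic terms that it is diagonal, and the linear terms that it is the identity.

Let $\calK_0\subset\calK$ be the compact set of bodies that occur in equipartitions. A body $P\in\calK_0$ is the intersection of $K$ with at most $m-1\leqslant d$ half-spaces. The intersection of these half-spaces is unbounded, so $\partial P$ contains a non-empty open subset of $\partial K$.

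Suppose that an isometry $u$ carries $P$ to $P'\in\calK_0$. The boundary of $P'$ lies in the union of $\partial K$ and finitely many hyperplanes, and a hyperplane meets a strictly convex hypersurface in a nowhere dense set. So $u$ carries a non-empty open subset of $\partial K$ into $\partial K$, and is the identity.

Thus $\calK_0$ embeds as a compact subset of the metric space of congruence classes of convex bodies. Restrict the functions of the main theorem to $\calK_0$, and extend them over that space by Tietze's theorem. The new functions are invariant under isometries, and their values on the pieces of equipartitions are unchanged.
\end{proof}

\end{document}
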